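\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Pal}{\mathcal{P}}

\begin{document}

\subjclass[2020]{05C55, 05C65, 05D10, 05D40}
\title{Erd\H{o}s--Rogers functions of hypergraphs with connected links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\H{o}s--Rogers function $f_{F,G}(N)$ is the size of the largest $F$-free vertex set guaranteed in a $G$-free hypergraph on $N$ vertices. For every connected $3$-uniform $G$ whose vertex links are connected, we show that this function is polynomial, or $\Theta(\log N)$, or $O(\log N/\log\log N)$, and we give a finite criterion that separates the three cases. When $G$ is the cone over a connected graph the last bound is tight, which settles the growth rate for every $F$. All three cases occur. The upper bounds come from random labelings of pairs, and the logarithmic lower bound comes from coloring each pair by the structures rooted at it.
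\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many theorems of Ramsey theory say that a large structure which avoids one configuration has a sizeable piece which avoids a simpler one. The basic instance is the search for a large independent set in a graph with no clique of a given size. In 1962, Erd\H{o}s and Rogers~\cite{ErRo} proposed to study the intermediate steps, by asking only for a large vertex set with no clique of the next smaller size.

The question makes sense for any two $k$-uniform hypergraphs, or $k$-graphs, $F$ and $G$. The \emph{Erd\H{o}s--Rogers function} $f_{F,G}(N)$ is the largest $n$ such that every $G$-free $k$-graph on $N$ vertices has $n$ vertices spanning no copy of $F$. We always assume that $F$ and $G$ have at least one edge. When $F$ is a single edge, $f_{F,G}$ is the inverse of the Ramsey number $r(G,K_n^{(k)})$. When $F=K_s^{(k)}$ and $G=K_{s+1}^{(k)}$, we write $f^{(k)}_{s,s+1}(N)$.

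For graphs, a long line of work recently ended with the theorem of Morris, Sahasrabudhe, and Verstra\"ete~\cite{MoSaVe} that $f^{(2)}_{s,s+1}(N)=\Theta(\sqrt{N\log N})$. For hypergraphs the function is much smaller and much less well understood. Dudek and Mubayi~\cite{DuMu} showed that $f^{(3)}_{s,s+1}(N)$ lies between $(\log N)^{1/4}$ and $\log N$, up to constant factors. Conlon, Fox, and Sudakov~\cite{CoFoSu14} and Lin and Niu~\cite{LiNi} improved the lower and upper bounds, respectively, to
\begin{equation}\label{eq:cliques}
(\log N)^{1/3-o(1)}\le f^{(3)}_{s,s+1}(N)\le O\Big(\frac{\log N}{\log\log N}\Big).
\end{equation}

The problem of determining $f_{F,G}(N)$ for arbitrary hypergraphs was taken up by He and Nie~\cite{HeNi}. They proved that it is polynomial if $G$ lies in an iterated blow-up of $F$, and Hajebi~\cite{Ha} confirmed their conjecture that this condition is also necessary. When the condition fails and $G$ is tightly connected, He and Nie gave a polylogarithmic upper bound, which Dai and Lin~\cite{DaLi} sharpened.

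In this logarithmic range, the order of $f_{F,G}(N)$ has to our knowledge been found only for independent sets. Let $K_4^-$ be the $3$-graph with four vertices and three edges. Fox and He~\cite{FoHe} proved that $r(K_4^-,K_n^{(3)})=2^{\Theta(n\log n)}$, and that the same holds for the cone over any non-bipartite graph. Conlon, Fox, Gunby, He, Mubayi, Suk, and Verstra\"ete~\cite{CFGHMSV} extended the lower bound to a class that includes all tight cycles of length not divisible by three, and Mulrenin and Pohoata~\cite{MuPo} obtained sharp results in higher uniformity.

We solve the problem for $G=K_4^-$ and every $F$. If $F$ contains $K_4^-$, then trivially $f_{F,K_4^-}(N)=N$.

\begin{thm}\label{thm:K4minus}
If $F$ is a $K_4^-$-free $3$-graph, then $f_{F,K_4^-}(N)=\Theta(\log N/\log\log N)$.
\end{thm}

One might expect the same answer whenever a cone is forbidden and the function is not polynomial. This is false. Our main theorem identifies a third growth rate and says exactly when it occurs.

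A \emph{homomorphism} of $k$-graphs is a vertex map sending each edge onto an edge, and we write $G\to F$ if there is one from $G$ to $F$. We call a $k$-graph \emph{locally connected} if it is connected and, for each vertex $v$, any two edges containing $v$ are joined by a sequence of edges containing $v$ in which consecutive edges share $k-1$ vertices. For a connected $3$-graph, this says that the link graph of each vertex is connected once isolated vertices are removed. Cliques and tight cycles are locally connected. So is the \emph{cone} $L_J$ over a connected graph $J$, the $3$-graph obtained by adding one new vertex, the \emph{apex}, to every edge of $J$.

\begin{Def}
Let $<$ be a linear order on the vertices of a $k$-graph $F$. An \emph{$(F,<)$-tree} is a union of copies $B_1,\dots,B_t$ of $F$, called \emph{blocks}, each carrying its own copy of $<$, with the following property. For $i\ge2$, the block $B_i$ meets $B_1\cup\dots\cup B_{i-1}$ in exactly $k-1$ vertices. These vertices lie in one earlier block, the \emph{parent} of $B_i$, and the two blocks order them in the same way.
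\end{Def}

\begin{thm}\label{thm:main}
Let $F$ and $G$ be $3$-graphs, with $G$ locally connected.
\begin{enumerate}
\item[(i)] If $G\to F$, then $f_{F,G}(N)=N^{\Theta(1)}$.
\item[(ii)] If $G\not\to F$, but for every order $<$ on $V(F)$ there is a homomorphism from $G$ to some $(F,<)$-tree, then $f_{F,G}(N)=\Theta(\log N)$.
\item[(iii)] In all other cases, $f_{F,G}(N)=O(\log N/\log\log N)$.
\end{enumerate}
\end{thm}

Part (i) and the upper bound in part (ii) are essentially in~\cite{DuMu,HeNi}, and we include their short proofs. The new content is part (iii), the lower bound in part (ii), and the fact that these two cases cover everything else. When $F$ is a single edge, every $(F,<)$-tree is tripartite, so part (iii) recovers the lower bounds for cones and tight cycles quoted above. It also contains the upper bound in~\eqref{eq:cliques}.

The bound in part (iii) is tight whenever $r(G,K_n^{(3)})=2^{O(n\log n)}$. This holds for all cones~\cite{FoHe}, and for all sufficiently long tight cycles by a theorem of Mubayi~\cite{Mu}. For these $G$ we thus know the growth rate for every $F$.

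\begin{cor}\label{cor:cones}
For every connected graph $J$ and every $3$-graph $F$, the function $f_{F,L_J}(N)$ is $N^{\Theta(1)}$, $\Theta(\log N)$, or $\Theta(\log N/\log\log N)$, in cases \textup{(i)}, \textup{(ii)}, and \textup{(iii)} of Theorem~\ref{thm:main} respectively.
\end{cor}

We do not prove tightness in part (iii) for every $G$. For $G=K_4^{(3)}$ and $F$ an edge, that would settle the open problem of determining the order of $\log r(K_4^{(3)},K_n^{(3)})$.

Conlon et al.~\cite{CFGHMSV} asked whether a single $3$-graph $G$ can have purely exponential Ramsey number $r(G,K_n^{(3)})=2^{\Theta(n)}$, that is, whether $f_{F,G}(N)=\Theta(\log N)$ is possible when $F$ is an edge. We do not answer this, but we show that the growth rate does occur among Erd\H{o}s--Rogers functions.

\begin{thm}\label{thm:example}
There are $3$-graphs $F$ and $G$, each on twelve vertices and with $G$ a cone, such that $f_{F,G}(N)=\Theta(\log N)$.
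\end{thm}

We deduce part (iii) of Theorem~\ref{thm:main} from a result that holds in every uniformity.

\begin{thm}\label{thm:upper}
Let $k\ge3$, and let $F$ and $G$ be $k$-graphs with $G$ locally connected. Suppose that for some order $<$ on $V(F)$, there is no homomorphism from $G$ to an $(F,<)$-tree with at most $e(G)$ blocks. Then
\[
f_{F,G}(N)=O\bigg(\Big(\frac{\log N}{\log\log N}\Big)^{1/(k-2)}\bigg).
\]
\end{thm}

For $k=3$ this conclusion is incompatible with cases (i) and (ii). The case to which a pair $(F,G)$ belongs can therefore be found by examining finitely many trees.

Theorem~\ref{thm:upper} is sharp for every $k$. Let $D_t^{(k)}$ be the $k$-graph obtained by adding the same $k-2$ new vertices to every edge of $K_t$. Since $D_3^{(3)}=K_4^-$, the next result contains Theorem~\ref{thm:K4minus}. The case where $t=3$ and $F$ is an edge appears in~\cite{MuPo}.

\begin{thm}\label{thm:daisy}
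Let $k,t\ge3$ and $G=D_t^{(k)}$. For every $G$-free $k$-graph $F$,
\[
f_{F,G}(N)=\Theta\bigg(\Big(\frac{\log N}{\log\log N}\Big)^{1/(k-2)}\bigg).
\]
\end{thm}

Finally, we record an easy consequence of the argument behind the lower bound in Theorem~\ref{thm:daisy}. It raises the exponent $1/3-o(1)$, which~\cite{CoFoSu14} obtained in every uniformity, to $1/2-o(1)$. Here $\log_{(i)}$ is the $i$-fold logarithm.

\begin{prop}\label{prop:cliques}
For fixed $s\ge k\ge3$, we have $f^{(k)}_{s,s+1}(N)=\Omega\big((\log_{(k-2)}N/\log_{(k-1)}N)^{1/2}\big)$.
\end{prop}

\noindent\textbf{Organization.} The upper bounds come first. Section~\ref{sec:construction} describes the random construction behind all of them, and Section~\ref{sec:upper} analyzes it to prove Theorem~\ref{thm:upper}. Section~\ref{sec:lower} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:example} gives the example for Theorem~\ref{thm:example}. The remaining results are proved in Section~\ref{sec:greedy}, and Section~\ref{sec:closing} lists some open problems.

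Logarithms are natural, and implicit constants may depend on $F$ and $G$. We ignore rounding where it does not matter.

\section{The Upper Bound Construction}\label{sec:construction}

In this section and the next, $k\ge3$ and $F$ is a $k$-graph on $[h]$, with $<$ the natural order. Put $\I=\binom{[h]}{k-1}$ and $q=|\I|$.

A \emph{pattern} is an injective map $P\colon\I\to[m]$, whose values we call \emph{labels}. A \emph{palette} is a set $\Pal$ of patterns. Its \emph{incidence graph} joins each pattern to the $q$ labels it uses. We say that $\Pal$ has \emph{girth greater than $g$} if this graph has no cycle of length at most $2g$.

Given a palette and a labeling $\chi\colon\binom{[N]}{k-1}\to[m]$, we define a $k$-graph $\Gamma(\chi)$ on $[N]$. A $k$-set $e$ is an edge if there are a pattern $P\in\Pal$ and an increasing bijection $\phi$ from $e$ onto an edge of $F$ such that
\[
\chi(Q)=P(\phi(Q))\qquad\text{for every }Q\in\binom{e}{k-1}.
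\]
We call $(P,\phi)$ a \emph{witness} for $e$. For a tuple $x=(x_1,\dots,x_h)$ and $I\in\I$, write $x_I=\{x_i:i\in I\}$. The tuple \emph{displays} $P$ if $\chi(x_I)=P(I)$ for all $I\in\I$. If an increasing tuple displays a pattern of $\Pal$, then it spans a copy of $F$ in $\Gamma(\chi)$.

Random labelings of this kind go back to Erd\H{o}s and Hajnal~\cite{ErHa72}. A growing number of labels was used to gain a logarithm in~\cite{CoFoSu10,FoHe}, and in~\cite{CFGHMSV} the labels are the vertices of a locally sparse $3$-graph. Here each pattern encodes a whole ordered copy of $F$. The next lemma says that, as far as a locally connected hypergraph can tell, $\Gamma(\chi)$ is an $(F,<)$-tree.

\begin{lem}\label{lem:unfold}
Let $G$ be locally connected, and let $\Pal$ have girth greater than $e(G)$. If $\Gamma(\chi)$ contains $G$, then $G$ has a homomorphism to an $(F,<)$-tree with at most $\min\{e(G),|\Pal|\}$ blocks.
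\end{lem}

\begin{proof}
Regard $G$ as a subgraph of $\Gamma(\chi)$, and fix a witness $(P_e,\phi_e)$ for each edge $e$ of $G$. Consider the part of the incidence graph formed by the patterns $P_e$ and their labels. It has no cycle, by the girth assumption. It is also connected. Indeed, any two edges of $G$ are joined by a sequence in which consecutive edges share a $(k-1)$-set, and the patterns of two such edges both use the label of that set. We can therefore list the distinct patterns as $P_1,\dots,P_t$ so that each $P_i$ with $i\ge2$ shares exactly one label with the union of the earlier ones.

We build an $(F,<)$-tree $T$ with blocks $B_i=\iota_i(F)$. For $i\ge2$, let the shared label be $P_i(I)=P_j(I')$ with $j<i$. Attach $B_i$ to $B_j$ by identifying $\iota_i(I)$ with $\iota_j(I')$ in the order-preserving way. Patterns are injective and each one shares a single label with its predecessors, so induction on $i$ gives the following property.
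\begin{quote}
$(*)$ Whenever $P_i(I)=P_j(I')$ and $1\le r\le k-1$, the maps $\iota_i$ and $\iota_j$ send the $r$-th smallest elements of $I$ and $I'$, respectively, to the same vertex of $T$.
\end{quote}

If $P_e=P_i$, set $\psi_e=\iota_i\circ\phi_e$. This maps $e$ onto an edge of $T$. Suppose that two edges $e,e'$ of $G$ share a $(k-1)$-set $Q$. Then $P_e(\phi_e(Q))=\chi(Q)=P_{e'}(\phi_{e'}(Q))$. Both $\phi_e$ and $\phi_{e'}$ are increasing, so $(*)$ shows that $\psi_e$ and $\psi_{e'}$ agree on $Q$. By local connectivity, $\psi_e(v)$ is then the same for all edges $e$ containing $v$. Hence the maps $\psi_e$ combine to a homomorphism from $G$ to $T$.
\end{proof}

A palette with just one pattern already gives the upper bound in Theorem~\ref{thm:main}(ii).

\begin{prop}\label{prop:log}
If $G$ is locally connected and $G\not\to F$, then $f_{F,G}(N)=O((\log N)^{1/(k-2)})$.
\end{prop}

\begin{proof}
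Take $m=q$, let $\Pal$ consist of one pattern, and choose $\chi$ uniformly at random. By Lemma~\ref{lem:unfold}, $\Gamma(\chi)$ is $G$-free. In any set of $n$ vertices we can greedily choose $\Omega(n^{k-1})$ subsets of size $h$, no two of which share $k-1$ vertices. Listed in increasing order, these display the pattern independently, each with probability $q^{-q}$. The expected number of $F$-free $n$-sets is thus at most $N^ne^{-\Omega(n^{k-1})}$. This is less than $1$ when $n$ is a large enough multiple of $(\log N)^{1/(k-2)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

In the last proof, restricting each $(k-1)$-set to a constant fraction of the labels is enough to avoid $F$. We now choose a palette for which the restriction has to be polynomial in $m$.

\subsection{The palette}
Call $\Pal$ \emph{$\eta$-robust} if, for all sets $W_I\subseteq[m]$ with $|W_I|\ge m^{1-\eta}$, one for each $I\in\I$, the box $\prod_{I}W_I$ contains a pattern of $\Pal$. Such palettes come from the standard deletion argument for hypergraphs of large girth~\cite{ErHa66}.

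\begin{lem}\label{lem:palette}
Let $g\ge2$ and $\eta=1/(4gq)$. For all sufficiently large $m$, there is an $\eta$-robust palette of girth greater than $g$.
\end{lem}

\begin{proof}
Select each pattern independently with probability $p=m^{1-q+1/(2g)}$. A cycle of length $2\ell$ in the incidence graph is specified by its $\ell$ labels, their positions in its $\ell$ patterns, and the other labels of these patterns. For $2\le\ell\le g$, the expected number of such cycles is therefore at most $q^{2\ell}m^{\ell(q-1)}p^\ell=O(m^{1/2})$. With high probability there are fewer than $m$ cycles of length at most $2g$.

A box with all sides at least $m^{1-\eta}$ contains at least $\frac12m^{q(1-\eta)}$ injective maps, so the expected number of selected patterns in it is at least $\frac12m^{1+1/(4g)}$. By the Chernoff bound, the probability that it has at most $m$ of them is $\exp(-\Omega(m^{1+1/(4g)}))$. There are at most $2^{qm}$ boxes, so with high probability each such box has more than $m$ selected patterns. Now delete one pattern from each cycle of length at most $2g$.
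\end{proof}

\subsection{Pattern-free labelings}
Put $d=k-1$, and let $V_1,\dots,V_h$ be disjoint sets of size $n$. A \emph{crossing set of type $I\in\I$} consists of one vertex from each $V_i$ with $i\in I$. There are $qn^d$ crossing sets in all. A labeling of the crossing sets is \emph{$\Pal$-free} if no tuple in $V_1\times\dots\times V_h$ displays a pattern of $\Pal$.

\begin{lem}\label{lem:count}
Fix $\eta\in(0,1)$, let $m$ be sufficiently large, and let $n\ge2m^{2q+1}$. If $\Pal$ is $\eta$-robust, then a uniformly random labeling is $\Pal$-free with probability at most $m^{-cn^d}$, where $c=\eta/(3\cdot2^d)$.
\end{lem}

Estimates of this form were proved for a single edge by entropy methods in~\cite{FoHe,CFGHMSV}. Versions for larger configurations were proved with hypergraph containers in~\cite{LiNi,MuPo}, and the assignment-counting lemma of~\cite{MuPo} is very close to Lemma~\ref{lem:count}. We give a short direct proof after deducing the theorem.

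\begin{proof}[Proof that Lemma~\ref{lem:count} implies Theorem~\ref{thm:upper}]
Identify $V(F)$ with $[h]$ using the order in the hypothesis. Let $n=C(\log N/\log\log N)^{1/(k-2)}$, where $C\ge1$ is a large constant, and let $m$ be the largest integer with $2m^{2q+1}\le n$. Then $\log m\ge c'\log\log N$ for some $c'>0$ independent of $C$. Take a palette from Lemma~\ref{lem:palette} with $g=e(G)+1$, and choose $\chi$ uniformly at random. By Lemma~\ref{lem:unfold}, $\Gamma(\chi)$ is $G$-free.

Split any set of $hn$ vertices into $h$ consecutive parts of size $n$. If the set is $F$-free, then the labeling of its crossing sets is $\Pal$-free. The expected number of $F$-free sets of size $hn$ is therefore at most
\[
N^{hn}m^{-cn^{k-1}}\le N^{(h-cc'C^{k-2})n},
\]
which is less than $1$ for large $C$. Hence $f_{F,G}(N)<hn$.
\end{proof}

\subsection{Conditioning on a subarray}
We write $\mathsf H$ for Shannon entropy. The proof uses the principle known as pinning or correlation rounding (see, for example,~\cite{RaTa}): conditioning on a small part of a symmetric array makes a few other entries nearly independent.

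\begin{proof}[Proof of Lemma~\ref{lem:count}]
We may assume that $\Pal$-free labelings exist. Let $\chi$ be uniformly distributed on them. We must show that
\begin{equation}\label{eq:goal}
\mathsf H(\chi)\le(q-c)\,n^d\log m.
\end{equation}
The distribution of $\chi$ is invariant under permutations of each $V_i$.

For $1\le t\le n$, choose $t$-sets $U_i\subseteq V_i$ and vertices $x_i\in U_i$, and put $U=\bigcup_iU_i$. Let $X_I=\chi(x_I)$ and $X=(X_I)_{I\in\I}$. Let $Y$ be the list of labels of all the other crossing sets inside $U$. Define
\[
a_t(I)=\mathsf H(X_I\mid Y),\qquad b_t(I)=\mathsf H\big(X_I\mid Y,\,(X_{I'})_{I'\ne I}\big).
\]
By symmetry, these numbers do not depend on our choices. Note that $b_t(I)$ is the entropy of one label of type $I$, given all the other labels in a subarray with $t$ vertices in each part.

We claim that
\begin{equation}\label{eq:sandwich}
a_{t+1}(I)\le b_t(I)\le a_t(I).
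\end{equation}
The second inequality is clear. For the first, start from sets $U_i$ of size $t+1$. Remove $x_i$ from $U_i$ if $i\notin I$, and remove some other vertex if $i\in I$. Apart from $x_I$, each crossing set in the smaller subarray has its label in $Y$. So $a_{t+1}(I)$ conditions on at least as much as $b_t(I)$.

Let $T=m^{2q+1}$. By~\eqref{eq:sandwich}, the sum of $a_t(I)-b_t(I)$ over $1\le t\le T$ is at most $a_1(I)\le\log m$. Hence we can fix $t\le T$ with $\sum_I(a_t(I)-b_t(I))\le q\log m/T$.

For a value $y$ of $Y$, let $\mu_y$ be the conditional distribution of $X$, and let $\pi_y$ be the product of its marginals. The chain rule gives $\mathsf H(X\mid Y)\ge\sum_Ib_t(I)$. So the relative entropy of $\mu_y$ with respect to $\pi_y$ satisfies
\begin{equation}\label{eq:KL}
\mathbb E_y\big[D(\mu_y\,\|\,\pi_y)\big]=\sum_Ia_t(I)-\mathsf H(X\mid Y)\le\frac{q\log m}{T}.
\end{equation}

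Let $W_I(y)$ be the set of labels that $X_I$ takes with conditional probability at least $m^{-2}$. Suppose that $|W_I(y)|\ge m^{1-\eta}$ for every $I$. By robustness, some $P\in\Pal$ has $\pi_y(P)\ge m^{-2q}$. But $\mu_y(P)=0$, because $\chi$ is $\Pal$-free. Thus $\mu_y$ is supported on a set of $\pi_y$-measure at most $1-m^{-2q}$, and
\[
D(\mu_y\,\|\,\pi_y)\ge-\log(1-m^{-2q})\ge m^{-2q}.
\]
By~\eqref{eq:KL}, such values of $y$ have total probability at most $q\log m/m\le\frac12$.

For any other $y$, there is an $I$ with $|W_I(y)|<m^{1-\eta}$. Given $Y=y$, the label $X_I$ lies outside $W_I(y)$ with probability at most $1/m$, so its entropy is at most
\[
\log2+\log|W_I(y)|+\frac{\log m}{m}\le(1-\eta)\log m+2.
\]
Averaging over $y$, we find that for large $m$,
\begin{equation}\label{eq:saving}
\sum_Ib_t(I)\le\sum_Ia_t(I)\le q\log m-\tfrac12(\eta\log m-2)\le\Big(q-\frac\eta3\Big)\log m.
\end{equation}

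Finally, fix $t$-sets $S_i\subseteq V_i$, and let $Z$ be the list of labels of the crossing sets that meet $S=\bigcup_iS_i$. Consider a crossing set $Q$ of type $I$ that is disjoint from $S$. For each $i\in I$, exchange one vertex of $S_i$ for the vertex of $Q$ in $V_i$. In the resulting subarray, every crossing set other than $Q$ meets $S$. Therefore $\mathsf H(\chi(Q)\mid Z)\le b_t(I)$. There are $(n-t)^d$ such sets $Q$ of each type, so subadditivity and~\eqref{eq:saving} give
\[
\mathsf H(\chi)\le q\big(n^d-(n-t)^d\big)\log m+(n-t)^d\Big(q-\frac\eta3\Big)\log m.
\]
Since $t\le n/2$, this proves~\eqref{eq:goal}.
\end{proof}

\section{The lower bounds in Theorem~\ref{thm:main}}\label{sec:lower}

Nothing in this section uses local connectivity until the final proof. The first lemma is a standard way to exclude all homomorphic images of $G$ at a polynomial cost.

\begin{lem}\label{lem:clean}
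For every $3$-graph $G$ there is a $c>0$ such that, for large $N$, every $G$-free $3$-graph $H$ on $N$ vertices has an induced subgraph $H'$ on at least $N^c$ vertices with $G\not\to H'$.
\end{lem}

\begin{proof}
Let $G'$ be one of the finitely many homomorphic images of $G$, say with $r$ vertices. Partition $V(H)$ into $r$ parts so that, for at least an $r^{-r}$ fraction of the labeled copies of $G'$, the $i$-th vertex lies in the $i$-th part for all $i$. The vertex sets of these copies form an $r$-partite $r$-graph. It has no complete $r$-partite subgraph with parts of size $|V(G)|$, since that would give a blow-up of $G'$ containing $G$. By a theorem of Erd\H{o}s~\cite{Er}, an $r$-graph on $N$ vertices with no such subgraph has $O(N^{r-\varepsilon})$ edges, for some $\varepsilon=\varepsilon(G)>0$.

So $H$ has $O(N^{r-\varepsilon})$ copies of $G'$, and a random set of $N^c$ vertices contains $O(N^{cr-\varepsilon})$ of them on average. If $c<\varepsilon/|V(G)|$, then some set of this size contains no copy of any $G'$.
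\end{proof}

The next lemma is the converse to the construction. Among logarithmically many vertices, we can make all pairs behave alike. One ordered copy of $F$ among them is then enough to grow a whole tree, one block at a time.

\begin{lem}\label{lem:types}
Let $F$ and $G$ be $3$-graphs. Suppose that for every order $<$ on $V(F)$, there is a homomorphism from $G$ to some $(F,<)$-tree. Then every $3$-graph $H$ on $M$ vertices with $G\not\to H$ has an $F$-free set of size $\Omega(\log M)$.
\end{lem}

\begin{proof}
For each order $<$, fix an $(F,<)$-tree $T^<$ with $G\to T^<$. The \emph{branch} at a block of such a tree is the union of that block and all its descendants. If the block has a parent, we root the branch at the two vertices $(y,z)$ it shares with its parent, where $y$ precedes $z$ in both blocks. Let $\mathcal R$ be the finite set of all rooted branches of all the trees $T^<$.

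Order $V(H)$ arbitrarily. Color each pair $x<x'$ by the set of those $(R;y,z)\in\mathcal R$ that have a homomorphism to $H$ with $y\mapsto x$ and $z\mapsto x'$. The number of colors is at most $2^{|\mathcal R|}$, which is a constant. By Ramsey's theorem for graphs, there is a set $S$ of size $\Omega(\log M)$ in which all pairs have the same color $\tau$. We show that $S$ is $F$-free.

Suppose that $S$ contains a copy of $F$. The order on $V(H)$ induces an order $<$ on $V(F)$. Let $B_1,\dots,B_t$ be the blocks of $T^<$, let $R_i$ be the branch at $B_i$, and let $\theta_i$ be the order-preserving map from $B_i$ onto our copy of $F$. We prove by downward induction on $i$ that $\theta_i$ extends to a homomorphism from $R_i$ to $H$.

Let $B_j$ be a child of $B_i$, and let $(y,z)$ be the root of $R_j$. By induction, $R_j$ has a homomorphism to $H$ that sends $(y,z)$ to an increasing pair in $S$. Hence $(R_j;y,z)\in\tau$. But $(\theta_i(y),\theta_i(z))$ is also an increasing pair in $S$, so it too has color $\tau$. Thus $R_j$ has a homomorphism to $H$ that agrees with $\theta_i$ on $y$ and $z$. By the definition of a tree, $R_j$ meets the rest of $R_i$ only in $y$ and $z$. These homomorphisms, one for each child, therefore combine with $\theta_i$ to give the required extension.

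For $i=1$ we obtain $T^<\to H$. Hence $G\to H$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a $G$-free $3$-graph on $N$ vertices, and take $H'$ from Lemma~\ref{lem:clean}. In case (i), $H'$ is $F$-free, since a copy of $F$ would give $G\to H'$. So $N^c\le f_{F,G}(N)\le N$. In case (ii), Lemma~\ref{lem:types} applied to $H'$ gives the lower bound, and Proposition~\ref{prop:log} gives the upper bound. In case (iii), there is an order for which $G$ maps to no $(F,<)$-tree, and Theorem~\ref{thm:upper} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

A \emph{wheel} will mean a $5$-cycle, the \emph{rim}, together with a \emph{hub} adjacent to all five rim vertices. Let $J$ be the graph on eleven vertices formed from two wheels by identifying the hub of one with a rim vertex of the other. Let $G=L_J$, which is locally connected.

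To define $F$, take two wheels $W$ and $W'$ with exactly two common vertices $a$ and $b$. In $W$, the vertex $a$ is the hub and $b$ is on the rim. In $W'$ these roles are exchanged. Add two new vertices $u$ and $u'$, and let $F$ be the union of the cone over $W$ with apex $u$ and the cone over $W'$ with apex $u'$. We check that $(F,G)$ is in case (ii) of Theorem~\ref{thm:main}.

First we show that $G\not\to F$. A homomorphism would map $J$ to the link of some vertex $v$ of $F$. If $v\notin\{u,u'\}$, then each edge of this link contains exactly one of $u$ and $u'$. The link is then bipartite, whereas $J$ has a triangle. If $v\in\{u,u'\}$, then the link is a wheel together with some isolated vertices. In a wheel, the neighborhood of the hub is an odd cycle, while the neighborhood of a rim vertex is a path. A homomorphism between wheels therefore sends hub to hub, and hence rim to rim. This is impossible for the vertex of $J$ that plays both roles.

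Now let $<$ be any order on $V(F)$. Call $(u,a)$ and $(u',b)$ the \emph{hub pairs}, and call $(u,b)$ and $(u',a)$ the \emph{rim pairs}. Each of these is either increasing or decreasing. If both hub pairs were increasing and both rim pairs decreasing, then we would have $b<u<a<u'<b$. The opposite situation is impossible in the same way. So some hub pair has the same direction as some rim pair.

Glue two copies of $F$ along these two pairs, apex to apex. The result is an $(F,<)$-tree with two blocks. The link of the common apex contains two wheels, with the hub of one identified with a rim vertex of the other. Thus the tree contains $G$, and Theorem~\ref{thm:main}(ii) gives $f_{F,G}(N)=\Theta(\log N)$. \qed

\section{Hypergraphs with clique-free links}\label{sec:greedy}

The \emph{link} of a $(k-2)$-set $S$ in a $k$-graph is the graph of pairs that form an edge with $S$. The following lemma uses the greedy method of~\cite{ErHa72,CoFoSu10}. For $k=3$, a sharper form is proved in~\cite{FoHe}.

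\begin{lem}\label{lem:greedy}
Let $k\ge3$ and $n,t\ge2$, and let $H$ be a $k$-graph on $N\ge2^{n+2}(4n^{k-2})^{tn^{k-2}}$ vertices. If the link of every $(k-2)$-set is $K_t$-free, then $H$ has an independent set of size $n$.
\end{lem}

\begin{proof}
Put $\varepsilon=1/(4n^{k-2})$. We maintain disjoint sets $U$ and $C$ such that $U\cup\{x\}$ is independent for all $x\in C$. For each $(k-2)$-set $S\subseteq U$ we also maintain a clique $Q_S$ in the link of $S$, initially empty, all of whose vertices are adjacent in this link to all of $C$. We begin with $U=\emptyset$ and $C=V(H)$.

While $|U|<n$, pick any $x\in C$. Suppose that $x$ has at least $\varepsilon|C|$ neighbors in $C$ in the link of some $(k-2)$-set $S\subseteq U$. Then add $x$ to $Q_S$ and replace $C$ by these neighbors. If there is no such $S$, delete from $C$ the neighbors of $x$ in all these links, and move $x$ to $U$. This removes at most $|C|/4+1$ vertices, so at least half of $C$ remains when $|C|\ge4$. Both steps preserve the stated properties.

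Each $Q_S$ has fewer than $t$ vertices, so there are fewer than $tn^{k-2}$ steps of the first kind. There are at most $n$ of the second kind. Hence $|C|\ge N2^{-n}\varepsilon^{tn^{k-2}}\ge4$ throughout, and the process ends with $|U|=n$.
\end{proof}

In an $L_J$-free $3$-graph, every link is $K_{|V(J)|}$-free. So Lemma~\ref{lem:greedy} gives $f_{F,L_J}(N)=\Omega(\log N/\log\log N)$, and Corollary~\ref{cor:cones} follows from Theorem~\ref{thm:main}.

For the upper bound in Theorem~\ref{thm:daisy}, we need to know that gluing copies of $F$ creates no new copy of $D_t^{(k)}$. The same lemma applies to complete $k$-graphs.

\begin{lem}\label{lem:block}
Suppose that every pair of vertices of the $k$-graph $G$ lies in an edge. If $G$ has a homomorphism to an $(F,<)$-tree, then $F$ contains $G$.
\end{lem}

\begin{proof}
The homomorphism is injective, and any two vertices of its image lie in a common block. Let $i$ be the largest index such that some vertex $v$ of the image appears for the first time in $B_i$. Let $w$ be another vertex of the image, and let $B_j$ be the first block containing both $v$ and $w$. Then $j\ge i$. If $j>i$, neither vertex is new in $B_j$, so both lie in the parent of $B_j$, contrary to the choice of $j$. Hence the whole image lies in $B_i$. Distinct blocks share at most $k-1$ vertices, so every edge of the tree inside $B_i$ is an edge of $B_i$.
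\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:daisy}]
The $k$-graph $D_t^{(k)}$ is locally connected, and every pair of its vertices lies in an edge. The upper bound therefore follows from Lemma~\ref{lem:block} and Theorem~\ref{thm:upper}. A $k$-graph is $D_t^{(k)}$-free exactly when the links of its $(k-2)$-sets are $K_t$-free, so Lemma~\ref{lem:greedy} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cliques}]
First let $k=3$, and let $H$ be $K_{s+1}^{(3)}$-free on $N\ge2^{n+2}(4n)^{n^2}$ vertices. A clique in the link of a vertex spans no $K_s^{(3)}$ in $H$. If no link contains $K_n$, then Lemma~\ref{lem:greedy} with $t=n$ gives an independent set of size $n$. In either case $H$ has a $K_s^{(3)}$-free set of size $n$, which proves the bound.

For $k\ge4$ we use the reduction of Erd\H{o}s and Rado~\cite{ErRa}. Every $k$-graph $H$ on $N$ vertices has a sequence $v_1,\dots,v_M,w$ with $M=\Omega((\log N)^{1/(k-1)})$, in which the first $k-1$ vertices of a $k$-set determine whether it is an edge. Let $H'$ be the $(k-1)$-graph on $v_1,\dots,v_M$ whose edges are the sets that form an edge of $H$ with $w$. If $H$ is $K_{s+1}^{(k)}$-free, then $H'$ is $K_s^{(k-1)}$-free. Moreover, a set spanning no $K_{s-1}^{(k-1)}$ in $H'$ spans no $K_s^{(k)}$ in $H$. Thus $f^{(k)}_{s,s+1}(N)\ge f^{(k-1)}_{s-1,s}(M)$, and the result follows by induction on $k$.
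\end{proof}

\section{Closing Remarks}\label{sec:closing}

We finish with three directions in which Theorem~\ref{thm:main} might be extended.

The first concerns tightness in case (iii). We know of no locally connected $G$ for which that bound can be improved.

\begin{prob}
Is $f_{F,G}(N)=\Theta(\log N/\log\log N)$ for every pair in case \textup{(iii)} of Theorem~\ref{thm:main}?
\end{prob}

A positive answer is equivalent to $r(G,K_n^{(3)})=2^{O(n\log n)}$ for every fixed $G$, since every $G$ lies in a clique. For consecutive cliques, \eqref{eq:cliques} and Proposition~\ref{prop:cliques} leave the exponent of $\log N$ between $1/2$ and $1$.

The second concerns hypergraphs that are not locally connected. When $F$ is a single edge, case (ii) is empty. Consequently, a $3$-graph $G$ with $r(G,K_n^{(3)})=2^{\Theta(n)}$, if one exists, cannot be locally connected. For such $G$ the two halves of our proof no longer meet. The construction may send a vertex with a disconnected link to several places in a tree, whereas Lemma~\ref{lem:types} has no way to make different branches return to the same vertex.

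The third concerns higher uniformity. For $k\ge4$, the proof of Lemma~\ref{lem:types} would need a monochromatic set in a coloring of $(k-1)$-sets. The sets supplied by Ramsey's theorem are far too small to match Proposition~\ref{prop:log}.

\begin{prob}
For $k\ge4$, which pairs of $k$-graphs with $G$ locally connected satisfy $f_{F,G}(N)=\Theta((\log N)^{1/(k-2)})$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{CFGHMSV} D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk, and J. Verstra\"ete, On off-diagonal hypergraph Ramsey numbers, arXiv:2404.02021.

\bibitem{CoFoSu10} D. Conlon, J. Fox, and B. Sudakov, Hypergraph Ramsey numbers, \emph{J. Amer. Math. Soc.} \textbf{23} (2010), 247--266.

\bibitem{CoFoSu14} D. Conlon, J. Fox, and B. Sudakov, Short proofs of some extremal results, \emph{Combin. Probab. Comput.} \textbf{23} (2014), 8--28.

\bibitem{DaLi} L. Dai and Q. Lin, Tight connectivity and shadow densities in generalized Erd\H{o}s--Rogers problems, arXiv:2607.00732.

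\bibitem{DuMu} A. Dudek and D. Mubayi, On generalized Ramsey numbers for 3-uniform hypergraphs, \emph{J. Graph Theory} \textbf{76} (2014), 217--223.

\bibitem{Er} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} \textbf{2} (1964), 183--190.

\bibitem{ErHa66} P. Erd\H{o}s and A. Hajnal, On chromatic number of graphs and set-systems, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{17} (1966), 61--99.

\bibitem{ErHa72} P. Erd\H{o}s and A. Hajnal, On Ramsey like theorems. Problems and results, in \emph{Combinatorics (Oxford, 1972)}, 123--140.

\bibitem{ErRa} P. Erd\H{o}s and R. Rado, Combinatorial theorems on classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3) \textbf{2} (1952), 417--439.

\bibitem{ErRo} P. Erd\H{o}s and C. A. Rogers, The construction of certain graphs, \emph{Canad. J. Math.} \textbf{14} (1962), 702--707.

\bibitem{FoHe} J. Fox and X. He, Independent sets in hypergraphs with a forbidden link, \emph{Proc. London Math. Soc.} \textbf{123} (2021), 384--409.

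\bibitem{Ha} S. Hajebi, Lexicographic amplification for directed hypergraphs, arXiv:2612.06264.

\bibitem{HeNi} X. He and J. Nie, Generalized Erd\H{o}s--Rogers problems for hypergraphs, preprint, 2025.

\bibitem{LiNi} Q. Lin and L. Niu, Hypergraph Erd\H{o}s--Rogers functions with consecutive clique sizes, arXiv:2607.10111.

\bibitem{MoSaVe} R. Morris, J. Sahasrabudhe, and J. Verstra\"ete, On the Erd\H{o}s--Rogers function, arXiv:2607.16118.

\bibitem{Mu} D. Mubayi, Improved bounds for the Ramsey number of tight cycles versus cliques, \emph{Combin. Probab. Comput.} \textbf{25} (2016), 791--796.

\bibitem{MuPo} E. Mulrenin and C. Pohoata, On some off-diagonal hypergraph Ramsey problems, arXiv:2611.32594.

\bibitem{RaTa} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, in \emph{Proceedings of SODA 2012}, 373--387.

\end{thebibliography}

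\end{document}
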